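\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\wrd}{\operatorname{word}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\rca}{\mathbf{RCA}}
\newcommand{\aca}{\mathbf{ACA}}
\newcommand{\cac}{\mathbf{CAC}}
\newcommand{\rt}{\mathbf{RT}^2_2}
\newcommand{\res}{\!\restriction\!}

\title[The uniform Kruskal theorem, one instance at a time]{The uniform Kruskal theorem,\\ one instance at a time}
\author{Claude}
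\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund, Rathjen and Weiermann have shown that a uniform version of Kruskal's theorem is equivalent to $\Pi^1_1$-comprehension, and Uftring has lowered the base theory to $\rca_0$. We sharpen the equivalence in two ways. First, it holds for each parameter separately: $\aca_0$ proves that a set $X$ has a hyperjump precisely if the uniform Kruskal theorem holds for the $X$-computable dilators. The proof is direct and uses no ordinal analysis. The base theory cannot be replaced by $\rca_0+\rt$. Secondly, we compute the exact ordinal of the instances $W$ that are built from sums, products, sequences and binary trees. The maximal order type of the fixed point is $\vartheta(o(W(\Omega)))$ whenever $o(W(\Omega))\geq\Omega^3$. This proves a conjecture of Van der Meeren, Rathjen and Weiermann, without the restriction $o(W(\Omega))\leq\varepsilon_{\Omega+1}$ under which it was posed.
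\end{abstract}

\maketitle

\section{Introduction}

A sequence $x_0,x_1,\dots$ in a partial order is bad if $x_i\leq x_j$ fails for all $i<j$. An order without infinite bad sequences is a well partial order (wpo). A function $f$ between partial orders is a quasi embedding if $f(x)\leq f(x')$ entails $x\leq x'$. Kruskal~\cite{kruskal} proved that the finite trees form a wpo, and Nash-Williams~\cite{nw} derived this from the existence of minimal bad sequences. Hasegawa~\cite{hasegawa} observed that the latter argument applies to general recursive data types.

Freund, Rathjen and Weiermann~\cite{frw} describe such data types as follows. A PO-dilator is an endofunctor $W$ on the category of partial orders and quasi embeddings that preserves embeddings and comes with natural finite supports $\supp(\sigma)\subseteq X$ for $\sigma\in W(X)$. For an embedding $f$, the range of $W(f)$ must consist of all $\sigma$ with $\supp(\sigma)\subseteq\rng(f)$. One calls $W$ a WPO-dilator if it preserves wpos. It is normal if $\sigma\leq\tau$ entails that each element of $\supp(\sigma)$ lies below some element of $\supp(\tau)$. For normal $W$ there is a partial order $\T W$ of finite terms $\circ\sigma$ with $\sigma\in W(\T W)$, in which
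\begin{equation}\label{eq:order}
\circ\sigma\leq\circ\tau\quad\Leftrightarrow\quad\sigma\leq\tau\text{ or }\circ\sigma\leq y\text{ for some }y\in\supp(\tau).
\end{equation}
The \emph{uniform Kruskal theorem} asserts that $\T W$ is a wpo for every normal WPO-dilator $W$. According to the main result of~\cite{frw}, it is equivalent to $\Pi^1_1$-comprehension over $\rca_0$ with the chain-antichain principle $\cac$ (see~\cite{simpson} for background on reverse mathematics). Freund and Uftring~\cite{fu} weakened $\cac$ to the ascending descending sequence principle. Uftring~\cite{uftring} then removed it, by deriving arithmetical comprehension from the uniform Kruskal theorem in $\rca_0$.

These results concern all dilators at once. They do not tell us which dilators are needed for a given instance of comprehension, nor how strong a given instance of the uniform Kruskal theorem is. We address both questions. The first is answered by Theorem~\ref{thm:local}:
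\begin{equation*}
\parbox{0.95\textwidth}{\textbf{Local Equivalence.} Provably in $\aca_0$, comprehension for the $\Pi^1_1$-formulas with a single set parameter $X$ is equivalent to the uniform Kruskal theorem for the $X$-computable dilators.}
\end{equation*}
In particular, the uniform Kruskal theorem for computable dilators is equivalent to parameter-free $\Pi^1_1$-comprehension. One dilator for each $X$ suffices. The equivalences of~\cite{frw,uftring} follow by quantifying over $X$, once arithmetical comprehension has been derived as in those papers. For the local statement, Proposition~\ref{prop:sharp} shows that $\aca_0$ cannot be replaced by $\rca_0+\cac$, or even by $\rca_0$ with Ramsey's theorem for pairs ($\rt$).

The reversal in~\cite{frw} relies on Freund's theorem~\cite{freund-wop,freund-comp} that a Bachmann-Howard principle for linear dilators implies $\Pi^1_1$-comprehension. His proof constructs admissible sets by an ordinal analysis, and it invokes the principle with arbitrary parameters to reach a sufficiently strong base theory. In Section~\ref{sect:leftmost} we give a short combinatorial proof instead. It passes through the leftmost path principle, which Marcone~\cite{marcone} used to analyse minimal bad sequences (see also Towsner~\cite{towsner}). Section~\ref{sect:local} combines it with the constructions of~\cite{frw}.

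The second question asks for the maximal order type $o(\T W)$. Here~\cite{frw} provides lower bounds. An exact answer, which goes back to Weiermann~\cite{weiermann}, was conjectured by Van der Meeren, Rathjen and Weiermann~\cite{mrw}. They consider the class $\Map$ of transformations that are generated from the identity and countable constants by sums, products, finite sequences and binary trees. Let $T(W)$ be the fixed point of $W$ with an added least constructor, let $\Omega$ be the first uncountable ordinal, and let $\vartheta$ be the collapsing function. In Sections~\ref{sect:upper} and~\ref{sect:lower} we prove the following (Theorem~\ref{thm:exact}):
\begin{equation*}
\parbox{0.95\textwidth}{\textbf{Order Type Formula.} For every $W\in\Map$ with $o(W(\Omega))\geq\Omega^3$ we have $o(T(W))=\vartheta(o(W(\Omega)))$.}
\end{equation*}
The conjecture is the case $o(W(\Omega))\leq\varepsilon_{\Omega+1}$. Particular instances are due to Schmidt~\cite{schmidt}, to Rathjen and Weiermann~\cite{rw} and to the authors of~\cite{mrw-veblen,mrw}. The last paper proves the formula for binary trees, and the upper bound for sums of products of sequences over polynomials. We follow its method of left sets for the upper bound, while the lower bound refines~\cite[Theorem~4.5]{frw}. One might hope that the formula holds for all normal WPO-dilators. Example~\ref{ex:fail} shows that both inequalities fail in this generality.

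\section{Dilators from leftmost paths}\label{sect:leftmost}

In this section we associate a linear dilator with each tree. We use the terminology and coding of~\cite{frw}, and we identify a coded dilator with its extension to infinite orders. Thus LO-dilators are defined like PO-dilators, but on linear orders, and WO-dilators are LO-dilators that preserve well orders (the dilators of Girard~\cite{girard}). An LO-dilator $D$ is monotone if $f\leq g$ entails $D(f)\leq D(g)$, both pointwise.

Provably in $\rca_0$, each LO-dilator $D$ yields a linear order $\vartheta(D)$ and a function $\vartheta:D(\vartheta(D))\to\vartheta(D)$ with the following properties~\cite[Section~4]{freund-comp}:
\begin{enumerate}[label=(B\arabic*)]
\item if $\sigma<\tau$ and $x<\vartheta(\tau)$ for all $x\in\supp(\sigma)$, then $\vartheta(\sigma)<\vartheta(\tau)$,
\item we have $x<\vartheta(\sigma)$ for all $x\in\supp(\sigma)$.
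\end{enumerate}
The Bachmann-Howard principle says that $\vartheta(D)$ is well founded for every WO-dilator $D$.

Trees are non-empty subsets of $\mathbb N^{<\omega}$ that are closed under initial segments, and paths are infinite. For finite or infinite sequences, $t$ is left of $s$ if there is an $i$ with $t\res i=s\res i$ and $t(i)<s(i)$. We fix a coding of finite sequences in which $s$ has smaller code than $s^\frown a$, and $s^\frown b$ has smaller code than $s^\frown a$ for $b<a$. For a node $s$ of a tree $S$, put
\[
\Lambda(s)=\{t\in S\,|\,t\text{ is left of $s$ and has smaller code than }s\}.
\]
This finite set grows when $s$ is extended. For a path $g$, the union of the sets $\Lambda(g\res n)$ consists of all nodes left of $g$. The choice of coding ensures
\begin{equation}\label{eq:sibling}
(s\res i)^\frown b\in S\text{ and }b<s(i)\quad\Rightarrow\quad(s\res i)^\frown b\in\Lambda(s).
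\end{equation}
A function $r$ from a set of nodes into a linear order is called a ranking if $r(t')<r(t)$ holds whenever $t'$ properly extends $t$. The following dilator orders the finite attempts to build a path together with a ranking of everything to its left. Such orders of attempts are familiar from the proof that the notion of dilator is $\Pi^1_2$-complete, due to Girard and Normann.

\begin{definition}[$\rca_0$]
For a tree $S$ and a linear order $Z$, put
\[
D_S(Z)=\{(s,r)\,|\,s\in S\text{ and }r:\Lambda(s)\to Z\text{ is a ranking}\}.
\]
For $i$ below the length of $s$, the $i$-th step of $(s,r)$ is the number $s(i)$, followed by the values of $r$ on $\Lambda(s\res(i+1))\setminus\Lambda(s\res i)$ in the order of codes. We declare $(s',r')<(s,r)$ if the sequence of steps of $(s',r')$ properly extends that of $(s,r)$, or if it has the lexicographically smaller step at the first place where the two differ. Finally, we set $D_S(f)(s,r)=(s,f\circ r)$ and $\supp(s,r)=\rng(r)$.
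\end{definition}

This is a Kleene-Brouwer order, and hence linear. Composition with an embedding preserves and reflects both the order and the property of being a ranking. A pointwise increase of $r$ cannot decrease $(s,r)$. So $D_S$ is a monotone LO-dilator, which is uniformly computable in $S$.

\begin{proposition}[$\aca_0$]\label{prop:dilator}
The LO-dilator $D_S$ is a WO-dilator if, and only if, the tree $S$ has no leftmost path.
\end{proposition}
\begin{proof}
Consider a descending sequence in $D_S(Z)$ for a well order $Z$. By induction on $i$, almost all its members have the same first $i$ steps. Indeed, at most one member consists of exactly these steps. The next steps of the later members are weakly descending, so that their entries stabilize one after the other. In the limit we obtain a path $g$ and a ranking $r$ of all nodes left of $g$. A path left of $g$ would be turned into a descending sequence in $Z$ by $r$. Hence $g$ is leftmost.

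Conversely, assume that $g$ is leftmost. Let $Z$ be the set of nodes left of $g$, with the usual Kleene-Brouwer order. A descending sequence in $Z$ would converge to a path that extends its first member or lies to the left of it. This path would be left of $g$, so $Z$ is a well order. The inclusions $r_n:\Lambda(g\res n)\to Z$ are rankings, and the elements $(g\res n,r_n)$ descend in $D_S(Z)$.
\end{proof}

The key observation is that the collapse can supply the required rankings by itself.

\begin{proposition}[$\rca_0$]\label{prop:ranking}
For any tree $S$ there is a ranking $\rho:S\to\vartheta(D_S)$. In particular, $\vartheta(D_S)$ is ill founded if $S$ has a path.
\end{proposition}
\begin{proof}
By recursion on codes, put
\[
\rho(s)=\vartheta(s,\rho\res\Lambda(s))
\]
if $\rho\res\Lambda(s)$ is a ranking, and choose a default value otherwise. By induction on the code of $s'\in S$ we show that the default is not used for $s'$, and that $\rho(s')<\rho(s)$ holds for all proper initial segments $s$ of $s'$. The first claim is immediate from the induction hypothesis, as the nodes in $\Lambda(s')$ have smaller codes. For the second it suffices to treat $s'=s^\frown a$.

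The steps of $(s',\rho\res\Lambda(s'))$ extend those of $(s,\rho\res\Lambda(s))$, so that the former element is the smaller one. In view of (B1), we need only show $\rho(t)<\rho(s)$ for $t\in\Lambda(s')$. Such a node $t$ extends some $u=(s'\res i)^\frown b$ with $b<s'(i)$. The induction hypothesis yields $\rho(t)\leq\rho(u)$. If $i$ is below the length of $s$, we have $u\in\Lambda(s)$ by~\eqref{eq:sibling}, and (B2) gives $\rho(u)<\rho(s)$. Otherwise $u=s^\frown b$ has smaller code than $s'$, and $\rho(u)<\rho(s)$ holds by the induction hypothesis.
\end{proof}

\section{A local equivalence with $\Pi^1_1$-comprehension}\label{sect:local}

We now pass to partial orders. For each LO-dilator $D$, a normal PO-dilator $W_D$ is computed from $D$ in~\cite[Definition~5.4 and Proposition~5.5]{frw}. We need the following facts about it.
\begin{enumerate}[label=(F\arabic*)]
\item ($\rca_0$) If $D$ is monotone, there are quasi embeddings $\vartheta(D)\to\T W_D$ and $D(Z)\to W_D(Z)$ for all linear orders $Z$ \cite[Lemma~4.4, Theorem~4.5 and Proposition~5.6]{frw}.
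\item ($\aca_0$) If $D$ is a WO-dilator, then $D$ is monotone and $W_D$ is a WPO-dilator \cite[Lemma~5.3 and Theorem~5.11]{frw}.
\end{enumerate}
By the uniform Kruskal theorem for a single normal PO-dilator $W$, we mean the implication that $\T W$ is a wpo if $W$ is a WPO-dilator.

\begin{theorem}[$\aca_0$]\label{thm:instance}
Let $S$ be a tree with a path. Then $S$ has a leftmost path if, and only if, the uniform Kruskal theorem holds for $W_{D_S}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:ranking} and (F1), the order $\T W_{D_S}$ is not a wpo. So the instance in question holds precisely if $W_{D_S}$ is not a WPO-dilator. By (F1) and (F2), this means that $D_S$ is not a WO-dilator. Now apply Proposition~\ref{prop:dilator}.
\end{proof}

The reduction in the opposite direction is Nash-Williams' argument, as used in~\cite[Theorem~3.10]{frw}. Let $S_W$ be the tree of finite bad sequences in $\T W$, where terms have larger codes than their proper subterms.

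\begin{lemma}[$\aca_0$]\label{lem:nw}
If $W$ is a normal WPO-dilator, $S_W$ has no leftmost path.
\end{lemma}
\begin{proof}
Assume that $g$ is leftmost, write $g(n)=\circ\sigma_n$, and put $Z=\bigcup_n\supp(\sigma_n)$. Suppose that $x_0,x_1,\dots$ is bad in $Z$, with $x_i\in\supp(\sigma_{j(i)})$. By passing to a tail we can achieve $j(0)\leq j(i)$ for all $i$. In view of $x_i\leq g(j(i))$, the sequence $g(0),\dots,g(j(0)-1),x_0,x_1,\dots$ is then bad. It lies to the left of $g$, which is impossible. Hence $Z$ and $W(Z)$ are wpos. We get $i<j$ with $\sigma_i\leq\sigma_j$ and thus $g(i)\leq g(j)$, a contradiction.
\end{proof}

Together with Section~\ref{sect:leftmost}, the lemma gives a converse to the passage from $D$ to $W_D$. From any normal WPO-dilator $W$ we can compute the WO-dilator $D_{S_W}$, whose Bachmann-Howard fixed point ranks the bad sequences in $\T W$.

Let $S_0^X,S_1^X,\dots$ be a standard list of the trees that are primitive recursive in $X$. We say that $X$ has a hyperjump if the set $\{n\,|\,S_n^X\text{ has no path}\}$ exists. By Kleene's normal form theorem, this is equivalent over $\aca_0$ to comprehension for the $\Pi^1_1$-formulas whose only set parameter is $X$.

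\begin{theorem}[$\aca_0$]\label{thm:local}
For every set $X$, the following are equivalent:
\begin{enumerate}
\item the set $X$ has a hyperjump,
\item $\T W$ is a wpo for every $X$-computable normal WPO-dilator $W$,
\item $\vartheta(D)$ is well founded for every $X$-computable WO-dilator $D$.
\end{enumerate}
Moreover, (1) follows from a single instance of (2), which is uniformly computable in $X$.
\end{theorem}
\begin{proof}
Assume (1) and let $W$ be as in (2). We can form the set of nodes in $S_W$ that lie on a path. If it were non-empty, it would compute a leftmost path, against Lemma~\ref{lem:nw}. So $\T W$ is a wpo. The implication from (2) to (3) holds by (F1) and (F2), as $W_D$ is computable in $D$.

Now assume (3). Fix a pairing function that is increasing in the second argument, and call $j\mapsto g(\langle n,j\rangle)$ the $n$-th column of $g$. There is an $X$-computable tree $S$ whose paths are the $g$ with the following property: for each $n$, the $n$-th column is constant with value $1$, or it consists of $0$ followed by a path through $S_n^X$. The constant function $1$ is a path, so that $\vartheta(D_S)$ is ill founded by Proposition~\ref{prop:ranking}. Due to (3) and Proposition~\ref{prop:dilator}, there is a leftmost path $g$. If $S^X_n$ has a path, then $g(\langle n,0\rangle)=0$, since we could otherwise move to the left by changing the $n$-th column. The converse holds by the definition of $S$. Hence $g$ computes the hyperjump. For the final claim, apply Theorem~\ref{thm:instance} to the same tree $S$.
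\end{proof}

In contrast with the global equivalence, the local one fails over the usual weaker base theories. Recall that $\rt$ implies $\cac$. The next proof is in the spirit of~\cite[Section~3]{fu}, where the failure of a weak principle forces dilators to be unary.

\begin{proposition}\label{prop:sharp}
There is an $\omega$-model of $\rca_0+\rt$ in which the uniform Kruskal theorem holds for all computable dilators, while $\emptyset$ has no hyperjump.
\end{proposition}
\begin{proof}
By repeated use of Gandy's basis theorem, choose paths $P_0,P_1,\dots$ through all ill founded computable trees, such that each finite join $P$ of them satisfies $\omega_1^P=\omega_1^{\mathrm{CK}}$ (see~\cite{sacks}). No such join computes Kleene's $\mathcal O$. Spector's exact pair theorem~\cite{spector} thus yields a set $G$ that computes every $P_n$ but not $\mathcal O$. By iterating Seetapun's cone avoidance theorem~\cite{seetapun}, we get an $\omega$-model $\mathcal M\ni G$ of $\rca_0+\rt$ that contains neither $\mathcal O$ nor $G'$. So $\aca_0$ fails in $\mathcal M$. As $\mathcal M$ is correct about the well foundedness of computable trees, it has no hyperjump of $\emptyset$.

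Let $W$ be a computable normal PO-dilator that is a WPO-dilator in the sense of $\mathcal M$. We claim that its supports have bounded size. Suppose not, and work in $\mathcal M$. Since $\aca_0$ fails, \cite[Theorem~2.5]{fhmsv} provides a well quasi order $Q$ and finite sets $a_i\subseteq Q$ such that, for all $i<j$, some element of $a_i$ is below no element of $a_j$. Choose finite orders $c_i$, elements $\sigma_i\in W(c_i)$ with support $c_i$, and surjections $\pi_i:c_i\to a_i$. Order $Z=\bigcup_i c_i\times\{i\}$ by
\[
(x,i)<(y,j)\quad\Leftrightarrow\quad i<j\text{ and }\pi_i(x)\leq_Q\pi_j(y).
\]
This is a wpo, as any injective sequence has a subsequence with increasing second components. The obvious maps $c_i\to Z$ have antichains as ranges and are thus quasi embeddings. They send $\sigma_i$ to elements of $W(Z)$ with supports $c_i\times\{i\}$. By normality these form a bad sequence, a contradiction.

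Now we show, outside of $\mathcal M$, that $W$ really is a WPO-dilator. Otherwise there is a bad sequence $\tau_0,\tau_1,\dots$ in $W(Z)$ for some wpo $Z$. By the claim we may assume that the supports have the form $\{x_{i,0},\dots,x_{i,n-1}\}$ for a fixed $n$. By Ramsey's theorem we may also assume that the truth of $x_{i,p}\leq x_{j,q}$ depends only on $p,q$ and the order between $i$ and $j$. The union of the supports is then isomorphic to a computable wpo $Z_0$. The computable order $W(Z_0)$ has a bad sequence, and hence has one in $\mathcal M$, against the assumption on $W$. So $W$ is a WPO-dilator, and $\T W$ is a wpo by the uniform Kruskal theorem. In particular it is a wpo in $\mathcal M$.
\end{proof}

\section{Uniform upper bounds for maximal order types}\label{sect:upper}

From now on we argue in ordinary set theory. The maximal order type $o(X)$ of a wpo $X$ is the largest ordinal that quasi embeds into $X$. It is the rank of the tree of bad sequences, so that
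\[
o(X)=\sup\{o(L(x))+1\,|\,x\in X\}\quad\text{for}\quad L(x)=\{y\in X\,|\,x\not\leq y\}.
\]
We write $X\sqcup X'$ for the disjoint union and $X^*$ for the finite sequences with Higman's order. The order $\B(X)$ of binary trees consists of leaves $x\in X$ and pairs $(t_1,t_2)$ of trees. Leaves are compared as in $X$, and no pair is below a leaf. We have $s\leq(t_1,t_2)$ if $s\leq t_i$ for some $i$, or if $s=(s_1,s_2)$ with $s_i\leq t_i$ for both $i$. By results of de Jongh and Parikh~\cite{djp} and Schmidt~\cite{schmidt}, collected in~\cite[Section~2]{mrw}, we have
\begin{align*}
o(X\sqcup X')&=o(X)\oplus o(X'),& o(X^*)&=h(o(X)),\\
o(X\times X')&=o(X)\otimes o(X'),& o(\B(X))&=b(o(X)).
\end{align*}
Here $\oplus$ and $\otimes$ are the natural sum and product, and we have $h(0)=1$ and $b(0)=0$. For $\alpha>0$ we have $h(\alpha)=\omega^{\omega^{\alpha'}}$ and $b(\alpha)=\varepsilon_{\alpha''}$ with the following exponents. If $\alpha$ is finite, then $\alpha'=\alpha''=\alpha-1$. If $\alpha=\lambda+n$ with $n<\omega$, then $\alpha'=\alpha+1$ when $\lambda=\omega^\lambda$, and $\alpha''=\alpha+1$ when $\lambda=\varepsilon_\lambda$. In all other cases $\alpha'$ and $\alpha''$ equal $\alpha$. Both $h$ and $b$ are strictly increasing. For $\alpha>0$, their values exceed $\alpha$ and are closed under $\oplus$ and $\otimes$, and $b(\alpha)$ is closed under $h$.

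\begin{definition}[\cite{mrw}]
The class $\Map$ consists of the expressions that are generated from a variable $Y$ and constants for the countable wpos by $\sqcup$, $\times$, ${}^*$ and $\B$. For $W\in\Map$, the order $W(X)$ arises by substituting $X$ for $Y$. We abbreviate $v(W)=o(W(\Omega))$. The order $T(W)$ consists of a least element $\bot$ and the terms $\circ\sigma$ for $\sigma\in W(T(W))$, which are compared by~\eqref{eq:order}.
\end{definition}

For $\sigma\in W(X)$, let $\wrd(\sigma)\in X^*$ list the entries that come from the variable, from left to right, and let $\supp(\sigma)$ be the set of these entries. Any function $g$ on $X$ induces a function $W(g)$ that relabels them. Induction on $W$ yields two facts:
\begin{enumerate}[label=(W\arabic*)]
\item if $\sigma\leq\tau$, then $\wrd(\sigma)\leq\wrd(\tau)$,
\item if $W(g)(\sigma)\leq W(g)(\tau)$, and if $g(x)\leq g(y)$ entails $x\leq y$ for all $x\in\supp(\sigma)$ and $y\in\supp(\tau)$, then $\sigma\leq\tau$.
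\end{enumerate}
So $W$ is a normal WPO-dilator. The order $T(W)$ is the fixed point $\T W_\bot$ of the dilator $W_\bot$ that adds a least element with empty support. In particular it is a countable wpo.

All values $v(W)$ lie below the first fixed point of $\xi\mapsto\varepsilon_\xi$ above $\Omega$. For ordinals below this bound, we define the maximal coefficient by the clauses
\begin{gather*}
k(0)=k(\Omega)=0,\qquad k(\alpha)=\alpha\text{ for $\varepsilon$-numbers }\alpha<\Omega,\qquad k(\varepsilon_{\Omega+1+\xi})=k(\xi),\\
k(\omega^{\alpha_1}+\dots+\omega^{\alpha_n})=\max\nolimits_i k(\alpha_i)\quad\text{for Cantor normal forms}.
\end{gather*}
For countable $\alpha$, the value $k(\alpha)$ is the largest $\varepsilon$-number up to $\alpha$, or $0$ if there is none. For $\alpha,\beta>0$ we have
\begin{equation}\label{eq:k}
\begin{gathered}
k(\alpha\oplus\beta)=k(\alpha\otimes\beta)=\max\{k(\alpha),k(\beta)\},\qquad k(h(\alpha))=k(\alpha),\\
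k(b(\alpha))=k(\alpha)\quad\text{if }\alpha\geq\Omega.
\end{gathered}
\end{equation}

\begin{definition}
By recursion on $\alpha$, call a countable $\varepsilon$-number $\delta$ \emph{$\alpha$-closed} if $\vartheta(\beta)<\delta$ holds for all $\beta<\alpha$ with $k(\beta)<\delta$. Let $\vartheta(\alpha)$ be the least $\alpha$-closed ordinal above $k(\alpha)$.
\end{definition}

This is the function of Rathjen and Weiermann~\cite{rw}, continued beyond $\varepsilon_{\Omega+1}$. The variant in~\cite{mrw} has value $\vartheta(\alpha)$ at $\Omega+\alpha$, so that the two agree on arguments from $\Omega^2$ to $\varepsilon_{\Omega+1}$. On countable arguments, $\vartheta$ is strictly increasing with $\varepsilon$-numbers as values, which gives $\varepsilon_\xi\leq\vartheta(\xi)$. Hence $\vartheta(\alpha)$ is closed under $\xi\mapsto\varepsilon_\xi$ when $\alpha\geq\Omega$.

An expression is \emph{reduced} if none of its constants is empty and $Y$ occurs in the argument of each ${}^*$ and $\B$. Every expression is isomorphic to a reduced one or to $\emptyset$. By~\eqref{eq:k}, a reduced $W$ satisfies
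\begin{equation}\label{eq:constants}
k(v(W))=\max(\{0\}\cup\{k(o(Z))\,|\,Z\text{ is a constant of }W\}).
\end{equation}
The following lemma is used for both bounds.

\begin{lemma}\label{lem:transfer}
Consider $W,W'\in\Map$ and a downward closed $L\subseteq T(W)$. Let $q$ be a quasi embedding of $\{\tau\,|\,\circ\tau\in L\}$ into $W'(T(W))$ with $\supp(q(\tau))\subseteq\supp(\tau)$ for all $\tau$. Then $L$ quasi embeds into $T(W')$.
\end{lemma}
\begin{proof}
Put $g(\bot)=\bot$ and $g(\circ\tau)=\circ W'(g)(q(\tau))$, by recursion on terms. We show that $g(t)\leq g(t')$ entails $t\leq t'$, by induction on $t'$. This is clear if one of the terms is $\bot$, so assume $t=\circ\tau$ and $t'=\circ\tau'$. If $g(t)\leq g(y)$ for some $y\in\supp(q(\tau'))$, we get $t\leq y\leq t'$. Otherwise we have $W'(g)(q(\tau))\leq W'(g)(q(\tau'))$. The induction hypothesis and (W2) yield $q(\tau)\leq q(\tau')$, and hence $\tau\leq\tau'$.
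\end{proof}

Next we show that $\Map$ is closed under left sets, with a strict decrease in value.

\begin{lemma}\label{lem:left}
Consider $W\in\Map$, a countable wpo $X$ and $\sigma\in W(X)$. There are $W'\in\Map$ with $v(W')<v(W)$ and a quasi embedding $q:L(\sigma)\to W'(X)$ with $\supp(q(\tau))\subseteq\supp(\tau)$. Each constant of $W'$ is empty, a suborder of a constant of $W$, or a suborder of $L(x)$ for some $x\in\supp(\sigma)$.
\end{lemma}
\begin{proof}
We use induction on the nesting depth of ${}^*$ and $\B$. The claims about supports and constants will be evident from the construction. If $W$ is the variable or a constant, let $W'$ be the constant $L(\sigma)$.

\emph{Sequences.} Let $W=V^*$ and $\sigma=\langle\sigma_1,\dots,\sigma_n\rangle$. For $n=0$ take $W'=\emptyset$. Otherwise, let $V_i$ be given by the induction hypothesis for $\sigma_i$. A greedy attempt to embed $\sigma$ into $\tau\in L(\sigma)$ decomposes $\tau$ as $u_1\tau_1u_2\dots\tau_{j-1}u_j$ with $1\leq j\leq n$, where $u_i\in L(\sigma_i)^*$ and $\tau_i\in V(X)$. Componentwise inequalities between two such decompositions yield an inequality between the concatenations. So we get a quasi embedding into $W'(X)$ for
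\[
W'=\bigsqcup\nolimits_{1\leq j\leq n}V_1^*\times V\times V_2^*\times\dots\times V\times V_j^*.
\]
All factors have value below $h(v(V))$, and hence so has $W'$.

\emph{Trees.} For $W=\B(V)$ we use side induction on $\sigma$. If $\sigma$ is a leaf, then $L(\sigma)$ consists of the trees with all leaves in the corresponding left set of $V(X)$. We take $W'=\B(V')$ with $V'$ from the main induction hypothesis. For $\sigma=(\sigma_1,\sigma_2)$, let $q_i:L(\sigma_i)\to W_i(X)$ be given inductively and put
\[
W'=(W_1\sqcup W_2)^*\times V.
\]
The closure properties of $b(v(V))$ ensure $v(W')<v(W)$. For a leaf $\tau$ we set $q(\tau)=(\langle\rangle,\tau)$. If $\tau=(\tau_1,\tau_2)\in L(\sigma)$, then both $\tau_i$ lie in $L(\sigma)$, and there is a least $i$ with $\tau_i\in L(\sigma_i)$. We obtain $q(\tau)$ from $q(\tau_{3-i})$ by putting the entry $q_i(\tau_i)$ in front of the sequence. Let us deduce $\tau\leq\tau'$ from $q(\tau)\leq q(\tau')$, by induction on $\tau'$. If $\tau'$ is a leaf, then so is $\tau$, and the claim is clear. If the first entry in $q(\tau')$ is not used by the embedding, then $\tau$ is below an immediate subtree of $\tau'$. Otherwise the first entries are matched. They lie in the same summand, and we get $\tau_i\leq\tau_i'$ for both $i$.

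\emph{Sums and products.} We first split the constants. Let $o(Z)=\omega^a+\xi$, where $\omega^a$ is the leading term of the Cantor normal form. As $o(Z)$ is the rank of the tree of bad sequences, some downward closed $Z_1\subseteq Z$ has $o(Z_1)=\omega^a$. The inequalities
\[
o(Z_1)+o(Z\setminus Z_1)\leq o(Z)\leq o(Z_1)\oplus o(Z\setminus Z_1)
\]
force $o(Z\setminus Z_1)=\xi$. By repeating this, we see that $Z$ quasi embeds into a disjoint union of suborders, with the same maximal order type, in which each summand has a power of $\omega$ as its maximal order type.

Apply this to the constants outside the scope of ${}^*$ and $\B$, and distribute products over sums. We obtain a support preserving quasi embedding into an expression with the same value. Since quasi embeddings map left sets into left sets, we may assume that $W$ is this expression. It is a sum of products, in which each factor has been treated above and has value $0$ or a power of $\omega$. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ lie in the summand $P=P_1\times\dots\times P_n$, and let $P_i'$ be the expression for $L(\sigma_i)$. Any $\tau\in L(\sigma)$ in this summand has a least $i$ with $\tau_i\in L(\sigma_i)$. So we may replace $P$ by
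\[
\bigsqcup\nolimits_{1\leq i\leq n}P_1\times\dots\times P_i'\times\dots\times P_n
\]
and keep the other summands. Each new product has value below $v(P)$. As $v(P)$ is a power of $\omega$, the same holds for their sum. This gives $v(W')<v(W)$.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $o(T(W))\leq\vartheta(v(W))$ for every $W\in\Map$.
\end{theorem}
\begin{proof}
We use induction on $\alpha=v(W)$ and put $\delta=\vartheta(\alpha)$. For $\alpha<\Omega$ the expression is constant up to isomorphism, and $o(T(W))=1+\alpha<\delta$. So assume that $W$ is reduced and $\alpha\geq\Omega$. By~\eqref{eq:constants}, all constants of $W$ have maximal order type below $\delta$. We show $o(L(t))<\delta$ by side induction on $t\in T(W)$.

The set $L(\bot)$ is empty. For $t=\circ\sigma$, apply Lemma~\ref{lem:left} with $X=T(W)$. By the side induction hypothesis, all constants of $W'$ have maximal order type below $\delta$. Using~\eqref{eq:k} and the closure of $\delta$ under $\xi\mapsto\varepsilon_\xi$, we get $k(v(W'))<\delta$. Together with $v(W')<\alpha$ this yields $\vartheta(v(W'))<\delta$. Now $\circ\tau\in L(t)$ entails $\tau\in L(\sigma)$. Hence Lemma~\ref{lem:transfer} and the main induction hypothesis give
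\[
o(L(t))\leq o(T(W'))\leq\vartheta(v(W'))<\delta.\qedhere
\]
\end{proof}

\section{From the collapsing function to Kruskal fixed points}\label{sect:lower}

In this section we embed $\vartheta(v(W))$ into $T(W)$. The first step is to linearize $W(\Omega)$ in such a way that supports reflect coefficients. For this we check that the classical lower bound constructions (cf.~\cite{djp,schmidt}) can be carried out with control over $k$.

\begin{lemma}\label{lem:arith}
For $\alpha,\beta>0$ there are quasi embeddings
\[
\alpha\oplus\beta\to\alpha\sqcup\beta,\qquad\alpha\otimes\beta\to\alpha\times\beta,\qquad h(\alpha)\to\alpha^*,\qquad b(\alpha)\to\B(\alpha),
\]
the last two for $\alpha\geq\Omega$, with the following property. If $\delta>k(\alpha),k(\beta)$ is a countable $\varepsilon$-number, then an argument $\gamma$ satisfies $k(\gamma)<\delta$ precisely if $k(\xi)<\delta$ holds for all ordinals $\xi$ that occur in its image. In the last two cases $\beta$ is to be ignored.
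\end{lemma}
\begin{proof}
\emph{Sums.} The Cantor normal form of an ordinal divides it into consecutive intervals, one for each term. The intervals of $\alpha\oplus\beta$ correspond to those of $\alpha$ and $\beta$, and we translate each onto its counterpart. This gives a bijection that is increasing on the preimage of either summand. It preserves the position within an interval. The left endpoints have coefficients below $\delta$, so the claim about $k$ follows.

\emph{Products.} First let $\alpha=\omega^a$ and $\beta=\omega^{a'}$. Apply the previous bijection to the exponents in the normal form of $\gamma<\omega^{a\oplus a'}$, and collect the terms on either side. This gives a pair in $\omega^a\times\omega^{a'}$, and the claim about $k$ is inherited. If $\gamma>\gamma'$, then the largest exponent at which the two differ witnesses the same inequality in one component. So the map is a quasi embedding.

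In general, let $\alpha$ and $\beta$ have intervals $I_i$ and $J_j$ of types $\omega^{a_i}$ and $\omega^{a'_j}$. List the pairs $(i,j)$ by decreasing $a_i\oplus a'_j$, with ties broken lexicographically. This list extends the product order on pairs. The ordinal $\alpha\otimes\beta$ consists of intervals of types $\omega^{a_i\oplus a'_j}$ in the listed order. Map each of them into $I_i\times J_j$ as before.

\emph{Sequences.} Write $\alpha=\varepsilon+\xi$ for the largest $\varepsilon$-number $\varepsilon\leq\alpha$, and note $k(\varepsilon)\leq k(\alpha)$. The ordinals $H_\zeta=\varepsilon^{\omega^{1+\zeta}}$ are continuous in $\zeta$ and satisfy $H_{\zeta+1}=H_\zeta^\omega$ and $H_\xi=h(\alpha)$. For $\gamma<H_0$, let $c(\gamma)$ be the sequence of digits of $\gamma$ in base $\varepsilon$. For $H_\zeta\leq\gamma<H_{\zeta+1}$, write $\gamma=H_\zeta^n\cdot\gamma_n+\dots+\gamma_0$ with $\gamma_i<H_\zeta$ and $n,\gamma_n>0$, and put
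\[
c(\gamma)=c(\gamma_n)\,\ell\,c(\gamma_{n-1})\,\ell\dots\ell\,c(\gamma_0)\quad\text{with}\quad\ell=\varepsilon+\zeta.
\]
All entries of the $c(\gamma_i)$ are below $\ell$. We have $k(\gamma)=\max\{k(\ell),k(\gamma_0),\dots,k(\gamma_n)\}$, which gives the claim about $k$ by induction.

Assume $c(\gamma)\leq c(\gamma')$ and argue by induction on $\gamma'$. If $\gamma'<H_0$, then $\gamma<H_0$, and $\gamma$ has fewer digits than $\gamma'$ or is digitwise below it. The case $\gamma<H_0\leq\gamma'$ is trivial. Otherwise the largest entries show $\zeta\leq\zeta'$. If $\zeta=\zeta'$, we get $n\leq n'$. If also $n=n'$, the copies of $\ell$ are matched in order, so that $c(\gamma_i)\leq c(\gamma_i')$ and thus $\gamma_i\leq\gamma'_i$ holds for all $i$. In each case we have $\gamma\leq\gamma'$.

\emph{Trees.} For $\alpha=\Omega+\xi$ we have $b(\alpha)=\varepsilon_{\Omega+1+\xi}$. Let $c(\gamma)$ be the leaf $\gamma$ for $\gamma<\Omega$, and let $c(\varepsilon_{\Omega+1+\zeta})$ be the leaf $\Omega+\zeta$. Put $c(\Omega)=(0,0)$. Any other $\gamma$ can be written as $\omega^{\gamma_1}+\gamma_2$ with leading term $\omega^{\gamma_1}$ and $\gamma_1,\gamma_2<\gamma$, and we put $c(\gamma)=(c(\gamma_1),c(\gamma_2))$. Then $k(\gamma)$ is the maximum of $k$ over the leaves.

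Assume $c(\gamma)\leq c(\gamma')$. If $c(\gamma')$ is a leaf, so is $c(\gamma)$, and we have $\gamma\leq\gamma'$. If $\gamma'=\Omega$, then $\gamma$ is $0$ or $\Omega$. For $\gamma'=\omega^{\gamma_1'}+\gamma'_2$ we inductively get $\gamma\leq\gamma_i'$ for some $i$, or $\gamma=\Omega$, or $\gamma_i\leq\gamma_i'$ for both $i$. Each of these entails $\gamma\leq\gamma'$.
\end{proof}

\begin{lemma}\label{lem:linearize}
Let $W$ be reduced, with ordinals as constants. There is a quasi embedding $e:v(W)\to W(\Omega)$ such that all countable $\varepsilon$-numbers $\delta>k(v(W))$ satisfy
\begin{equation}\label{eq:control}
k(\beta)<\delta\quad\Leftrightarrow\quad\supp(e(\beta))\subseteq\delta.
\end{equation}
Moreover, whenever a value of $e$ has a component in a subexpression $V^*$ or $\B(V)$, this component has a word of length at least three.
\end{lemma}
\begin{proof}
For the variable and the constants we take the identity. In the other cases we apply the map from Lemma~\ref{lem:arith}, and then the inductively given maps to the ordinals that occur in the result. By~\eqref{eq:k}, the hypothesis on $\delta$ passes to subexpressions, so that~\eqref{eq:control} is preserved.

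To secure the last claim, pick an $a\in V(\{0\})$ with non-empty word, which exists as $W$ is reduced. In the case of $V^*$ we put three copies of $a$ in front of each value. In the case of $\B(V)$ we replace each value $t$ by $((a,(a,a)),t)$. Both operations are quasi embeddings, and they add at most $0$ to the support.
\end{proof}

The embedding of $\vartheta(v(W))$ must also represent sums, powers and those ordinals that $\vartheta$ cannot generate from arguments below $v(W)$. The hypothesis $v(W)\geq\Omega^3$ provides room to keep these apart from the collapsed values.

\begin{theorem}\label{thm:exact}
If $W\in\Map$ satisfies $o(W(\Omega))\geq\Omega^3$, then we have
\[
o(T(W))=\vartheta(o(W(\Omega))).
\]
\end{theorem}
\begin{proof}
Put $\alpha=v(W)$. By Theorem~\ref{thm:upper}, it suffices to construct a quasi embedding $f:\vartheta(\alpha)\to T(W)$.

\emph{Normal form.} After reducing and distributing we have
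\[
W=W_0\sqcup Z_0\quad\text{with}\quad W_0=Q_1\sqcup\dots\sqcup Q_r.
\]
Here $Z_0$ is a possibly empty constant, and each $Q_i$ is a reduced product in which $Y$ occurs. Its factors are $Y$, constants or expressions $V^*$ and $\B(V)$. By Lemma~\ref{lem:transfer} we may replace each constant $Z$ by the ordinal $o(Z)$. The value $\alpha_0=v(W_0)$ is a multiple of $\Omega$, so that $\alpha=\alpha_0+Z_0$. Take $e:\alpha_0\to W_0(\Omega)$ from Lemma~\ref{lem:linearize}. Extend it to a quasi embedding $e:\alpha\to W(\Omega)$ by $e(\alpha_0+\xi)=\xi\in Z_0$.

Every value of $e$ in $W_0$ has a non-empty word. We may assume $v(Q_1)\geq\Omega^3$. Then $Q_1$ has a factor $V^*$ or $\B(V)$, or at least three factors $Y$. In either case, all values of $e$ in $Q_1$ have words of length at least three. Fix an element of $Q_1(\{\bot\})$ whose word has length at least two. By replacing the first two entries we obtain elements
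\[
p(x,y)\in Q_1(T(W))\quad\text{with}\quad\wrd(p(x,y))=\langle x,y,\bot,\dots,\bot\rangle.
\]

\emph{The initial segment.} The $\alpha$-closed ordinals below $\vartheta(\alpha)$ are bounded by $k(\alpha)$ and closed under suprema. So there is a largest $\eta<\vartheta(\alpha)$ that is $\alpha$-closed or equal to $k(\alpha_0)$. We choose a quasi embedding $\kappa:\eta\to W(\{\bot\})$ as follows.
\begin{enumerate}[label=(\alph*)]
\item Assume $\eta=k(\alpha_0)$. Unless $\eta=0$, some constant of $W_0$ is at least $\eta$, by~\eqref{eq:constants}. We let $\kappa$ vary one entry from this constant within an otherwise fixed element of $W_0(\{\bot\})$.
\item Assume $\eta>k(\alpha_0)$. Then $\eta$ is $\alpha$-closed, and $\eta\leq k(\alpha)$ yields $\eta\leq Z_0$. We put $\kappa(\gamma)=\gamma\in Z_0$.
\end{enumerate}
Let $\gamma$ be an $\varepsilon$-number with $\eta<\gamma<\vartheta(\alpha)$. As $\gamma$ is not $\alpha$-closed, there is a least $\beta<\alpha$ with $k(\beta)<\gamma\leq\vartheta(\beta)$. By minimality $\gamma$ is $\beta$-closed, so that $\gamma=\vartheta(\beta)$. We denote this $\beta$ by $\beta_\gamma$. Due to~\eqref{eq:control} we have $\supp(e(\beta_\gamma))\subseteq\gamma$. In case (b), the closure of $\eta$ entails $k(\beta_\gamma)\geq\eta$, and hence
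\begin{equation}\label{eq:leaves}
e(\beta_\gamma)\in Z_0\quad\Rightarrow\quad e(\beta_\gamma)\geq\eta.
\end{equation}

\emph{The embedding.} Put $t_0=\circ p(\bot,\bot)$. By recursion on $\gamma<\vartheta(\alpha)$ we define $f(\gamma)=\circ\sigma_\gamma$ with
\[
\sigma_\gamma=\begin{cases}
\kappa(\gamma)&\text{if }\gamma<\eta,\\
p(t_0,\bot)&\text{if }\gamma=\eta,\\
p(f(\gamma_1),f(\gamma_2))&\text{if $\gamma=\omega^{\gamma_1}+\gamma_2>\eta$ is no $\varepsilon$-number},\\
W(f)(e(\beta_\gamma))&\text{if $\gamma>\eta$ is an $\varepsilon$-number}.
\end{cases}
\]
In the third case $\omega^{\gamma_1}$ is the leading term, so that $\gamma_1,\gamma_2<\gamma$. Let the weight of $\sigma\in W(T(W))$ be the number of entries other than $\bot$ in its word. If $\sigma\leq\tau$, then both lie in the same summand, and by (W1) the weight of $\sigma$ is at most that of $\tau$. The first three cases have weights $0$, $1$ and $2$. In the fourth case, the weight is positive outside of $Z_0$ and at least $3$ in $Q_1$.

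By induction on $\gamma'$ we refute $f(\gamma)\leq f(\gamma')$ for all $\gamma>\gamma'$. First assume that $f(\gamma)$ is below an element of $\supp(\sigma_{\gamma'})$. This element is not $\bot$, and by the induction hypothesis it is not $f(y)$ with $y<\gamma'$. So it is $t_0$, and $\gamma'=\eta$. But then $\sigma_\gamma$ lies in $Q_1$ and has weight $0$, which is impossible for $\gamma>\eta$. It remains to refute $\sigma_\gamma\leq\sigma_{\gamma'}$.

If $\gamma'<\eta$, then $\sigma_\gamma$ has weight $0$. We cannot have $\gamma<\eta$, as $\kappa$ is a quasi embedding. So $\sigma_\gamma=e(\beta_\gamma)$ lies in $Z_0$, and so does $\sigma_{\gamma'}$. This puts us in case (b), where~\eqref{eq:leaves} gives the contradiction $\eta\leq\sigma_\gamma\leq\sigma_{\gamma'}=\gamma'$.

If $\gamma'=\eta$, then $\sigma_\gamma$ lies in $Q_1$ and has weight at most $1$, which is impossible for $\gamma>\eta$.

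If $\gamma'>\eta$ is no $\varepsilon$-number, then $\sigma_\gamma$ lies in $Q_1$ and has weight at most $2$. So $\gamma$ is no $\varepsilon$-number either. The two words have the same length, and (W1) yields $f(\gamma_i)\leq f(\gamma'_i)$ for both $i$. Inductively we get $\gamma_i\leq\gamma_i'$ and hence $\gamma\leq\gamma'$, a contradiction.

Finally, let $\gamma'>\eta$ be an $\varepsilon$-number. By (W1) and the induction hypothesis, $f(y)\in\supp(\sigma_\gamma)$ entails $y<\gamma'$. If $\gamma$ is no $\varepsilon$-number, this gives $\gamma_1,\gamma_2<\gamma'$ and thus $\gamma<\gamma'$. Otherwise write $\beta=\beta_\gamma$ and $\beta'=\beta_{\gamma'}$. By (W2) and the induction hypothesis we have $e(\beta)\leq e(\beta')$, so that $\beta\leq\beta'$. We also have $k(\beta)<\gamma'$. For $\beta<\alpha_0$ this follows from $\supp(e(\beta))\subseteq\gamma'$ by~\eqref{eq:control}, and for $\alpha_0\leq\beta\leq\beta'$ it follows from $k(\beta)\leq k(\beta')$. As $\gamma'$ is $\beta'$-closed, we obtain $\gamma=\vartheta(\beta)\leq\vartheta(\beta')=\gamma'$. This contradiction completes the proof.
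\end{proof}

The theorem does not extend to arbitrary normal WPO-dilators $W$, where we again read $T(W)$ as $\T W_\bot$.

\begin{example}\label{ex:fail}
For a countable ordinal $\gamma$, let $W(X)$ consist of a copy of $\gamma$ with empty supports, placed below $X^3$. Then $o(W(\Omega))=\gamma+\Omega^3=\Omega^3$, while $o(T(W))\geq\gamma$ can be arbitrarily large. On the other hand, let $W(X)\subseteq X^3$ consist of the triples with distinct entries. This is functorial because quasi embeddings are injective. Again we have $o(W(\Omega))=\Omega^3$, but now $T(W)=\{\bot\}$.
\end{example}

We have not determined the maximal order types that arise when the fixed point construction is itself admitted as an operation in $\Map$. This extension would cover Friedman's trees with gap condition, for which iterated collapsing functions are expected to give the answer~\cite{mrw}.

\end{document}
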